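# The Duke–Erdős sunflower problem for k ≥ 2t: structure and exact solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $s\ge3$, every $k\ge4$ and all large $n$, we determine the unique largest $k$-uniform family on $n$ points with no $s$-petal sunflower whose kernel is a single point. This was known only for odd $s$ and $k\ge5$. We also solve the problem exactly for three petals and a kernel of size two, for every $k\ge6$. Both results follow from a structure theorem for kernels of any size $t-1$, valid for all $k\ge2t$. For $k=2t$ and $s\ge3$, even the asymptotic answer is new.

## 1. Introduction

Sets $A_1,\dots,A_s$ form a *sunflower with kernel $C$* if $A_i\cap A_j=C$ for all $i\ne j$. Fix $s,t\ge2$. All sunflowers below have $s$ members, and a member may equal the kernel.

A family $\mathcal F\subseteq\binom{[n]}k$ is *free* if it contains no sunflower with kernel of size exactly $t-1$. Duke and Erdős [DE] asked for the maximum size $\mathrm{ex}_k(n;s,t)$ of a free family. Free families of that size are *extremal*. Throughout, $n$ is large in terms of $s$ and $k$, and implicit constants depend only on $s$ and $k$.

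Call a sunflower *small* if its kernel $C$ has at most $t-1$ points. Its *deficit* is then $t-1-|C|$. A family of sets of size at least $t$ is *admissible* if it contains no small sunflower. The Erdős–Rado number $\phi=\phi(s,t)$ is the maximum size of an admissible family of $t$-sets.

For $V\subseteq[n]$ and $\mathcal S\subseteq 2^V$, put
$$\langle\mathcal S\rangle=\Big\{F\in\tbinom{[n]}k:F\cap V\in\mathcal S\Big\}.$$
If $\mathcal S$ is admissible, then $\langle\mathcal S\rangle$ is free. A *template on $V$* is an admissible $\mathcal S\subseteq2^V$ that has exactly $\phi$ members of size $t$, whose union is $V$. Since $|V|\le t\phi$, there are finitely many templates up to isomorphism.

### Previous results

For $s=2$, Frankl and Füredi [FF85] solved the problem for $k\ge2t$. For $s\ge3$, the best known results are the following.

* Frankl and Füredi [FF87] proved $\mathrm{ex}_k(n;s,t)=(\phi+o(1))\binom n{k-t}$ for $k\ge2t+1$. Their conjecture on the asymptotics also covers $k=2t$, where the order of magnitude is known (see [BBS]).
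* Chung and Frankl [CF] solved the case $t=2$, $k=3$ exactly.
* Kupavskii and Noskov [KN, Theorem 1.1] solved the case $t=2$ exactly for **odd $s$ and $k\ge5$**. Hou and Wang [HW] also prove this, and record the even case as open.
* For general $t$, it is shown in [KN] that an extremal family contains $\langle\mathcal T\rangle$ for some $t$-uniform template $\mathcal T$ if $k\ge\max\{2t+1,2t(t-1)\}$. It equals $\langle\mathcal S\rangle$ for some template $\mathcal S$ if $k\ge(t-1)(t+t\phi)$.

### New results

We define a graph $G_s$ and a family $\mathcal S_s$ of subsets of its vertex set.

For **odd $s$**, let $G_s$ be two disjoint copies of $K_s$. Let $\mathcal S_s$ consist of the nonempty sets that induce no isolated vertex.

For **even $s=2m+2\ge4$**, let $G_s$ be the following graph of Chung and Frankl. Take the complete bipartite graph with sides $X_0\sqcup X_1$ and $Y_0\sqcup Y_1$, where $|X_0|=|Y_0|=m+1$ and $|X_1|=|Y_1|=m$. Delete a perfect matching between $X_1$ and $Y_1$. Add a vertex $z$ adjacent to all of $X_1\cup Y_1$. Fix $x^*\in X_0$, and let $\mathcal S_s$ consist of

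* the nonempty sets that induce no isolated vertex, and
* the sets $\{z\}\cup R$, where $R\subseteq X_0\cup Y_0$ meets both $X_0$ and $Y_0$, and either $x^*\in R$ or $Y_0\subseteq R$.

**Theorem 1.** *Let $t=2$, $s\ge3$, $k\ge4$, and let $n$ be large. Then $\langle\mathcal S_s\rangle$ is the unique extremal family up to isomorphism.*

Together with [CF], this settles kernels of size one for all $s\ge3$ and $k\ge3$, for large $n$. Explicitly, $\mathrm{ex}_k(n;s,2)$ is the coefficient of $w^k$ in $p_s(w)(1+w)^{n-|V(G_s)|}$, where $p_s(w)=\sum_{S\in\mathcal S_s}w^{|S|}$. Write $u=1+w$. A direct count gives $p_s=(u^s-sw)^2-1$ for odd $s$, and for even $s$,
$$\begin{aligned}p_s={}&\big[(u^{s-1}-1)^2-mw^2(2u^{2m}-1)\big]\\&+w\big[(u^{s-1}-1)^2-(u^{m+1}-1)^2+2(u^m-1)\big]\\&+w\big[wu^m(u^{m+1}-1)+w^{m+1}(u^m-1)\big].\end{aligned}$$
The three lines count the sets in which $z$ is absent, non-isolated and isolated. For example,
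$$\mathrm{ex}_4(n;4,2)=10\tbinom{n-7}2+21(n-7)+31.$$

Next, let $P$ be the family of ten triples $\{\infty,i,i+1\}$ and $\{i,i+1,i+3\}$, for $i\in\mathbb Z_5$. It is intersecting, every pair lies in exactly two triples, and the link of every point is a 5-cycle. Take copies $P_1,P_2$ on disjoint 6-sets $V_1,V_2$. Call $A\subseteq V_i$ *good* if $A=\varnothing$, $A\in P_i$ or $|A|\ge5$.

**Theorem 2.** *Let $s=t=3$, $k\ge6$, and let $n$ be large. Up to isomorphism, the unique extremal family consists of*

* *the $k$-sets $F$ meeting $V_1\cup V_2$ for which both $F\cap V_i$ are good, and*
* *the exceptional $k$-sets, namely those $F\subseteq V_1\cup V_2$ with $|F\cap V_i|=1$ for some $i$.*

There are 72 exceptional sets for $k=6$, there are 12 for $k=7$, and there are none for $k\ge8$.

Both theorems rest on the following general result.

**Theorem 3.** *Let $s,t\ge2$ and $k\ge2t$, let $n$ be large, and let $\mathcal F$ be extremal. There is a template $\mathcal S$ on a set $V$ such that:*

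(a) *$\mathcal F$ and $\langle\mathcal S\rangle$ contain the same sets $F$ with $|F\cap V|\le k-t$;*

(b) *$|\mathcal F|=|\langle\mathcal S\rangle|+O(n^{t-2})$;*

(c) *if $k\ge|V|-2s+4$, then $\mathcal F=\langle\mathcal S\rangle$.*

Part (b) proves the Frankl–Füredi asymptotic formula for $k=2t$. Parts (a) and (c) lower the two thresholds of [KN] to $2t$ and $\max\{2t,\,t\phi-2s+4\}$, respectively.

The hypothesis $k\ge2t$ cannot in general be weakened in (a). For $s=t=2$, $k=3$ and $4\mid n$, disjoint copies of $\binom{[4]}3$ give $n$ sets, while templates give $n-2$. The exceptional sets in Theorem 2 show that (c) needs some hypothesis beyond $k\ge 2t$.

**Methods and credit.** The use of the Frankl–Katona lemma comes from [FF85]. Working with small covers of links is in the spirit of [BBS]. The layer-by-layer scheme and the comparison of adjacent sets come from [KN]. The main new ingredients are a closure operator shared by all members of the family (Section 2) and an exchange argument that makes each layer exact before the next is examined (Section 3).

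## 2. A closure operator

Let $k\ge2t$, put $q=k-t\ge t$, and let $\mathcal F$ be free.

Call $K\subseteq[n]$ *heavy* if, for every set $Z$ of at most $sk$ points outside $K$, some member of $\mathcal F$ contains $K$ and avoids $Z$. The heavy $k$-sets are exactly the members of $\mathcal F$. For each non-heavy $K$, fix a set $Z(K)$ witnessing this. We use two facts repeatedly.

**(H1)** A non-heavy set $K$ with $|K|<k$ lies in at most $sk\,n^{k-|K|-1}$ members of $\mathcal F$.

Indeed, each such member meets $Z(K)$.

**(H2)** Heavy sets cannot form a sunflower with kernel of size $t-1$. In particular, no $(t-1)$-set is heavy.

Otherwise, enlarge the $s$ sets one at a time to members of $\mathcal F$, adding only points outside the other current sets. The kernel does not change, which contradicts freeness.

Define
$$\Gamma(A)=A\cup\bigcup\{Z(K):K\subseteq A\text{ is not heavy}\}.$$
This operator is monotone, and $|\Gamma(A)|\le|A|+sk2^{|A|}$.

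Call $A\subseteq W$ *closed in $W$* if $\Gamma(A)\cap W=A$. Intersections of closed sets are closed. The least closed set $\mathrm{cl}_W(A)$ containing $A$ is obtained by iterating $A\mapsto\Gamma(A)\cap W$. Hence $\mathrm{cl}_W(A)\subseteq\Gamma^{|W|}(A)$.

**(H3)** If $A$ is closed in $W$ and $F\in\mathcal F$ lies in $W$, then $A\cap F$ is heavy.

Otherwise $Z(A\cap F)$ contains a point of $F\setminus A$, and this point lies in $\Gamma(A)\cap W=A$.

The next lemma is due to Frankl and Katona [FK]; see [FF85] for the equality case.

**Lemma 4.** *Let $(D_i)_{i\in I}$ be a finite system of finite sets with $|\bigcap_{i\in J}D_i|\ne|J|-1$ for every nonempty $J\subseteq I$. Then $|I|\le|\bigcup_i D_i|$. If equality holds and $x\in D_i$, then $|D_i|=\deg x$, where $\deg x=|\{j:x\in D_j\}|$.*

*Proof.* Use induction on $|I|$. Each $D_i$ is nonempty. For $x\in D_i$, the sets $(D_j\cap D_i)-x$ with $j\ne i$ and $x\in D_j$ satisfy the hypothesis. Hence $\deg x\le|D_i|$, and
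$$|I|=\sum_i\sum_{x\in D_i}\frac1{|D_i|}\le\sum_i\sum_{x\in D_i}\frac1{\deg x}=\Big|\bigcup_i D_i\Big|.$$
Both assertions follow. ∎

**Lemma 5.** *Let $B,X$ be disjoint sets with $|B|\ge t$. Let $(M_b)_{b\in B}$ satisfy $M_b\cap B=B-b$. Suppose that no intersection of some of the $M_b$ meets $B\cup X$ in exactly $t-1$ points. For $I\in\binom Bt$, put $N=X\cap\bigcap_{b\in B\setminus I}M_b$, with $N=X$ if $I=B$. Then $(M_b\cap N)_{b\in I}$ satisfies the hypothesis of Lemma 4. In particular, $|X|\ge|N|\ge t$.*

*Proof.* For nonempty $J\subseteq I$, the intersection of the $M_b$ over $b\in J\cup(B\setminus I)$ meets $B\cup X$ in exactly $t-|J|+|\bigcap_{b\in J}(M_b\cap N)|$ points. ∎

A *base* of $F\in\mathcal F$ is a $q$-set $B\subseteq F$ with $\mathrm{cl}_F(B)=F$. Note that then $F\subseteq\Gamma^k(B)$.

**Lemma 6.** *Every $F\in\mathcal F$ has a base. If $B$ is its only base, then every $K$ with $F\setminus B\subseteq K\subseteq F$ is heavy.*

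*Proof.* By (H2) and (H3), no set closed in $F$ has size $t-1$. Take a minimal $B$ with $\mathrm{cl}_F(B)=F$. Put $X=F\setminus B$ and $M_b=\mathrm{cl}_F(B-b)$. Minimality gives $b\notin M_b$. Either $|B|<t$, or Lemma 5 gives $|X|\ge t$. In both cases $|B|\le q$, and every $q$-set between $B$ and $F$ is a base.

Suppose the base is unique. Then it equals $B$, and $|X|=t$. We claim that $X\subseteq M_b$ for each $b\in B$.

If $q>t$, apply Lemma 5 with a set $I$ not containing $b$. It gives $N=X$, so $X\subseteq M_b$.

If $q=t$, suppose $x\in X\setminus M_b$. Since $B-b+x$ is not a base, $M'=\mathrm{cl}_F(B-b+x)$ does not contain $b$. Consider the system $(M_c\cap X)_{c\in B}$, and the system obtained from it by replacing $M_b$ with $M'$. By Lemma 5, both satisfy the hypothesis of Lemma 4. Both attain equality, since $|B|=|X|$. A point of the nonempty set $M_b\cap X$ has the same degree in both systems. Hence $|M_b\cap X|=|M'\cap X|$. This is impossible, because $M'\supseteq M_b+x$.

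Thus $F-b=M_b$ is closed in $F$ for every $b\in B$. Take intersections and apply (H3). ∎

**Lemma 7.** *There are at most $\phi\binom nq+O(n^{q-1})$ pairs $(F,B)$ in which $B$ is a base of $F\in\mathcal F$.*

*Proof.* Let $\omega=O(1)$ bound $|\Gamma^k(B)|$ for all $q$-sets $B$. Each $B$ is a base of at most $2^\omega$ members. Call $B$ *generic* if $b\notin\Gamma^\omega(B-b)$ for all $b\in B$. Only $O(n^{q-1})$ sets are not generic. It therefore suffices to show that a generic $B$ is a base of at most $\phi$ members.

Suppose not. By the definition of $\phi$, there are members $F_i=B\sqcup X_i$ with base $B$ such that $X_1,\dots,X_s$ form a sunflower with kernel $C$, where $|C|<t$. All the $F_i$ lie in $W=\Gamma^k(B)$.

Put $M_b=\mathrm{cl}_W(B-b)$. Genericity gives $M_b\cap B=B-b$. Since $|C|<t$, Lemma 5 with $X=C$ shows that some intersection $M$ of these sets meets $B\cup C$ in exactly $t-1$ points. By (H3), the sets $M\cap F_i$ are heavy. They form a sunflower with kernel $M\cap(B\cup C)$, contradicting (H2). ∎

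Lemmas 6 and 7 already give $|\mathcal F|\le\phi\binom nq+O(n^{q-1})$. To obtain structure, we use an elementary version of the Johnson graph argument of [KN].

**Lemma 8.** *Fix integers $d\ge1$ and $\rho\ge0$, and let $|U|=n-O(1)$. Assign a family $\mathcal Q_D$ to each $D\in\binom Ud$. Suppose that $|\mathcal Q_D\cup\mathcal Q_{D'}|\le\rho$ whenever $|D\cap D'|\ge d-1$, and that*
$$\sum_D|\mathcal Q_D|\ge\rho\tbinom{|U|}d-O(n^{d-1}).$$
*Then all but $O(n^{d-1})$ of the $\mathcal Q_D$ equal a single family of size $\rho$.*

*Proof.* All but $O(n^{d-1})$ of the families have size $\rho$. Choose distinct $x_1,\dots,x_{2d}\in U$ uniformly at random, and put $D_i=\{x_{i+1},\dots,x_{i+d}\}$ for $0\le i\le d$. With probability $1-O(1/n)$, all the $\mathcal Q_{D_i}$ have size $\rho$, and then they are all equal. Fix a value of $D_0$ for which this event has conditional probability $1-O(1/n)$. Given $D_0$, the set $D_d$ is uniform among the $d$-sets disjoint from $D_0$. The lemma follows. ∎

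**Proposition 9.** *If $\mathcal F$ is extremal, there is an admissible family $\mathcal T$ of $\phi$ sets of size $t$ such that all but $O(n^{q-1})$ of the $q$-sets $B$ satisfy $T\cup B\in\mathcal F$ for every $T\in\mathcal T$.*

*Proof.* Comparison with any template gives $|\mathcal F|\ge\phi\binom nq-O(n^{q-1})$. By Lemmas 6 and 7, all but $O(n^{q-1})$ members have a unique base. Let
$$\mathcal Q_B=\{F\setminus B: B\text{ is the unique base of }F\in\mathcal F\}.$$
If $|B\cap B'|\ge q-1\ge t-1$, then $\mathcal Q_B\cup\mathcal Q_{B'}$ is admissible. Indeed, given a small sunflower of deficit $i$ in it, add the same $i$ points of $B\cap B'$ to each member. The resulting sets are heavy by Lemma 6, contradicting (H2). Now apply Lemma 8 with $d=q$ and $\rho=\phi$. ∎

## 3. Proof of Theorem 3

Let $\mathcal F$ be extremal and take $\mathcal T$ from Proposition 9. Put $V=\bigcup\mathcal T$ and $U=[n]\setminus V$. The *trace* of $F$ is $F\cap V$, and its *level* is $|F\cap V|$.

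Call $S\subseteq V$ *dense* if $\mathcal F$ contains all but $O(n^{k-|S|-1})$ of the $k$-sets with trace $S$. The members of $\mathcal T$ are dense.

**Lemma 10 (exchange).** *Let $t\le j<k$ and $d=k-j$. Let $\mathcal S\subseteq2^V$ be an admissible family of dense sets of size at most $j$. Suppose that:*

(i) *every trace $S\notin\mathcal S$ of a member of $\mathcal F$ of level at most $j$ forms, with $s-1$ members of $\mathcal S$, a small sunflower of deficit less than $d$;*

(ii) *either $j=t$, or all members of $\mathcal F$ of level less than $j$ lie in $\langle\mathcal S\rangle$.*

*Then the members of $\mathcal F$ of level at most $j$ are exactly the members of $\langle\mathcal S\rangle$.*

*Proof.* Let $\mu=|\langle\mathcal S\rangle\setminus\mathcal F|$. Call $Y\subseteq U$ *bad* if $|Y|<d$ and $S\cup Y$ is not heavy for some $S\in\mathcal S$. Let $b_i$ be the number of bad $i$-sets.

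If $S$ witnesses that an $i$-set $Y$ is bad, then by (H1), $\mathcal F$ misses $\Omega(n^{k-|S|-i})$ sets with trace $S$ that contain $Y$. Each missing set contains $O(1)$ sets $Y$. Using density for the first estimate below, and $k-|S|\ge d$ for the second, we get
$$b_i=O(n^{i-1}),\qquad b_in^{d-i}=O(\mu).\tag{1}$$
In particular, $b_0=0$.

Let $\mathcal R$ consist of the members of $\mathcal F\setminus\langle\mathcal S\rangle$ that contain a bad set. We show that $|\mathcal R|\le\mu/2$.

The members of $\mathcal R$ of level greater than $j$ have at most $d-1$ points in $U$. Their number is therefore $O(\sum_ib_in^{d-1-i})=O(\mu/n)$.

Now fix a trace $S\notin\mathcal S$ with $|S|\le j$. By (i), there is a sunflower $S,S_2,\dots,S_s$ of deficit $i<d$ with $S_2,\dots,S_s\in\mathcal S$. If $F\in\mathcal F$ has trace $S$, then every $i$-set $Y\subseteq F\cap U$ is bad. Otherwise $F,S_2\cup Y,\dots,S_s\cup Y$ would contradict (H2). Hence $i\ge1$, and
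$$\text{every member of }\mathcal F\setminus\langle\mathcal S\rangle\text{ of level at most }j\text{ lies in }\mathcal R.\tag{2}$$

Let $\mathcal D$ be the family of $d$-subsets of $U$ all of whose $i$-subsets are bad. By the Kruskal–Katona theorem, a $d$-uniform family whose $i$-shadow has at most $b$ sets has $O(b^{d/i})$ members. So (1) gives
$$|\mathcal D|=O\big(b_i\cdot b_i^{(d-i)/i}\big)=O\big(b_in^{d-i}\cdot n^{-(d-i)/i}\big)=O(\mu n^{-1/k}).$$

If $|S|=j$, at most $|\mathcal D|$ members of $\mathcal F$ have trace $S$. If $|S|<j$, then (ii) gives $j=t$, so $d=q$. In that case, for $F$ with trace $S$, take a base $B$ and a $d$-set $D$ with $B\cap U\subseteq D\subseteq F\cap U$. Then $D\in\mathcal D$ and $F\subseteq\Gamma^k(S\cup D)$. So only $O(|\mathcal D|)$ members have trace $S$. Summing over the $O(1)$ traces gives $|\mathcal R|\le\mu/2$ for large $n$.

Finally, we show that $\mathcal F'=(\mathcal F\setminus\mathcal R)\cup\langle\mathcal S\rangle$ is free. Suppose it contains a sunflower with kernel $K$ of size $t-1$. Since $\langle\mathcal S\rangle$ is free, one member lies in $\mathcal F\setminus(\mathcal R\cup\langle\mathcal S\rangle)$. This member contains no bad set, and by (2) it has level greater than $j$. So $Y=K\cap U$ has size less than $d$ and is not bad.

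Replace each member $F'\in\langle\mathcal S\rangle$ of the sunflower by its subset $(F'\cap V)\cup Y$. This subset contains $K$ and is heavy for $\mathcal F$. We obtain a contradiction to (H2).

Thus $|\mathcal F|\ge|\mathcal F'|\ge|\mathcal F|+\mu/2$. So $\mu=0$ and $\mathcal R=\varnothing$, and (2) finishes the proof. ∎

Say that level $j$ is *settled* if the members of $\mathcal F$ of level at most $j$ form $\langle\mathcal S_j\rangle$, where $\mathcal S_j\supseteq\mathcal T$ is a template on $V$ whose members have size at most $j$.

**Level $t$.** Let $S\subseteq V$ with $|S|\le t$ and $S\notin\mathcal T$. Extend $S$ to a $t$-set using points of $U$. Since $|\mathcal T|=\phi$, this $t$-set forms a small sunflower with $s-1$ members of $\mathcal T$. Hence so does $S$. The deficit is at most $t-1<k-t$. Lemma 10 settles level $t$, with $\mathcal S_t=\mathcal T$.

**The inductive step.** Suppose $t<j\le k$ and level $j-1$ is settled. Put $d=k-j$. Let $\rho$ be the maximum size of a family $\mathcal Q\subseteq\binom Vj$ for which $\mathcal S_{j-1}\cup\mathcal Q$ is admissible. For $D\in\binom Ud$, put
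$$\mathcal Q_D=\Big\{S\in\tbinom Vj:S\cup Y\text{ is heavy for every }Y\subseteq D\Big\}.$$

Suppose $d\ge1$. By (H1), only $O(n^{d-1})$ members $S\cup D$ of level $j$ have $S\notin\mathcal Q_D$. Also, only $O(n^{d-1})$ sets have level greater than $j$. Together with extremality, this gives
$$|\langle\mathcal S_{j-1}\rangle|+\rho\tbinom{|U|}d\ \le\ |\mathcal F|\ \le\ |\langle\mathcal S_{j-1}\rangle|+\sum_D|\mathcal Q_D|+O(n^{d-1}).\tag{3}$$

For any $d\ge0$, the set $S\cup Y$ is heavy whenever $S\in\mathcal S_{j-1}$, $Y\subseteq U$ and $|Y|\le d$. This is because $\langle\mathcal S_{j-1}\rangle\subseteq\mathcal F$. So (H2) implies
$$\mathcal S_{j-1}\cup\mathcal Q_D\cup\mathcal Q_{D'}\text{ has no small sunflower of deficit at most }|D\cap D'|.\tag{4}$$

We claim that level $j$ is settled under the following condition.

> $(P_j)$ Every small sunflower of subsets of $V$ of size at least $t$, one of which has size $j$, has deficit at most $\max\{d-1,0\}$.

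If $d=0$, then (4) and $(P_j)$ show that $\mathcal S_{j-1}\cup\mathcal Q_\varnothing$ is admissible. Since $\mathcal Q_\varnothing$ consists of the members of level $k$, this settles level $k$.

If $d\ge1$, they show that $\mathcal S_{j-1}\cup\mathcal Q_D\cup\mathcal Q_{D'}$ is admissible whenever $|D\cap D'|\ge d-1$. By (3) and Lemma 8, all but $O(n^{d-1})$ of the $\mathcal Q_D$ equal one family $\mathcal Q$ of size $\rho$. Thus $\mathcal S_j=\mathcal S_{j-1}\cup\mathcal Q$ is admissible and its members are dense. Condition (ii) of Lemma 10 holds by induction. Condition (i) follows from the maximality of $\rho$ and $(P_j)$. Lemma 10 proves the claim.

**Conclusion.** Condition $(P_j)$ is automatic when $d\ge t$. So level $k-t$ is settled.

Next take $j=k-t+1$, so that $d=t-1$. Then (4) with $D=D'$ gives $|\mathcal Q_D|\le\rho$. Let $\mathcal S$ be an admissible extension of $\mathcal S_{k-t}$ by $\rho$ members of $\binom Vj$. It satisfies (a), and (3) gives (b).

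Finally, suppose $(P_j)$ fails for some $j$, through a sunflower of deficit $i\ge\max\{d,1\}$. Each of its members has at least $i+1$ points outside the kernel. Hence
$$|V|\ge j+(s-1)(i+1)\ge k-i+(s-1)(i+1)\ge k+2s-3.$$
So if $k\ge|V|-2s+4$, all levels are settled. In that case we take $\mathcal S=\mathcal S_k$ instead, and (a), (b) and (c) all hold. ∎

## 4. Proof of Theorem 1

Let $t=2$ and $r=s-1$. The 2-element members of a template $\mathcal S$ form a graph $G$ on $V$. It has $\phi$ edges and no isolated vertices, and its maximum degree and matching number are at most $r$. We write $N(v)$ and $N[v]$ for open and closed neighbourhoods.

Put
$$\mathcal L_v=\{S-v:S\in\mathcal S,\ v\text{ is an isolated vertex of }G[S]\}.$$
Pairwise disjoint members of $\mathcal L_v$, together with the edges at $v$, give sets that pairwise meet exactly in $v$. Therefore
$$\mathcal L_v\text{ has at most }r-\deg v\text{ pairwise disjoint members.}\tag{5}$$
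In particular, $\mathcal L_v$ is empty if $\deg v=r$, and intersecting if $\deg v=r-1$.

### 4.1 The construction is admissible

Every member of $\mathcal S_s$ contains an edge of $G_s$, and $G_s$ has no $s$ disjoint edges. This excludes an empty kernel.

Consider a sunflower with kernel $\{v\}$. Unless $s$ is even and $v=z$, every member contains one of the $s-1$ neighbours of $v$, which is impossible. If $v=z$, at most $s-2$ members meet $N(z)$. At most one member avoids $N(z)$, since any two of the sets $R$ in the definition intersect. So $\mathcal S_s$ is admissible.

### 4.2 The possible graphs

The value of $\phi(s,2)$ is due to Abbott, Hanson and Sauer [AHS]. We need all equality cases, so we derive them.

By the Gallai–Edmonds theorem [D, Theorem 2.2.3], there is $Z\subseteq V$ with two properties. Every component $C_i$ of $G-Z$ is factor-critical, meaning that deleting any vertex leaves a perfect matching. Also, writing $|C_i|=2\nu_i+1$, the matching number of $G$ is $|Z|+\sum\nu_i$.

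Call $C_i$ *large* if $|C_i|>r$. A large component has $\nu_i\ge\lceil r/2\rceil$ and at most $r\nu_i+\lfloor r/2\rfloor$ edges. Any other component has at most $r\nu_i$ edges, with equality only for a single vertex or $K_r$. At most $r|Z|$ edges meet $Z$. Hence
$$e(G)\le r^2+\lfloor r/2\rfloor\cdot\#\{\text{large components}\}.$$

**Odd $s$.** There are at most two large components. If there are two, each has $s$ vertices and $Z=\varnothing$. So $\phi=r^2+r$ and $G\cong G_s$. Since $|V|=2s$, Theorem 3(c) gives $\mathcal F=\langle\mathcal S\rangle$ for every $k\ge4$. By (5), $\mathcal S\subseteq\mathcal S_s$. Extremality now gives $\mathcal F=\langle\mathcal S_s\rangle$.

**Even $s$.** From now on, $r=2m+1$. There is at most one large component, so $\phi=r^2+m=e(G_s)$, and all the estimates above are tight. Thus there is a large component $H$. Within $H$, one vertex $z$ has degree $r-1$ and all others have degree $r$. One of the following holds.

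* **(A)** $G=H$ and $|V|=2r+1$.
* **(B)** $G$ is the disjoint union of $H$ and $K_r$, and $|H|=r+2$.
* **(C)** $Z$ is an independent set of $p$ vertices of degree $r$, where $1\le p\le m$. Moreover, $|H|=2r+1-2p$, and all other components of $G-Z$ are single vertices.

### 4.3 The second layer

Define $\mathrm{cost}(\mathcal S)=\phi|V|-|\mathcal S\cap\binom V3|$. Then
$$|\langle\mathcal S\rangle|=\phi\tbinom n{k-2}-\mathrm{cost}(\mathcal S)\tbinom n{k-3}+O(n^{k-4}).\tag{6}$$

The next lemma can also be deduced from the theorem of Chung and Frankl [CF]. We give a direct proof.

**Lemma 11.** *If a template $\mathcal S$ has $\mathrm{cost}(\mathcal S)\le\mathrm{cost}(\mathcal S_s)$, then, after relabelling, $G=G_s$ and $\mathcal L_z$ contains all pairs $x^*y$ with $y\in Y_0$.*

*Proof.* Put $\alpha=\phi-\binom r2=2m^2+4m+1$, and let $\tau$ be the number of triangles in $G$. Exactly $\sum_v\binom{\deg v}2-2\tau$ triples induce at least two edges. Every other triple induces an isolated vertex. An intersecting family of edges of $G$ is a star or a triangle, so it has at most $r$ members.

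**Case (A).** By (5), only $z$ can be isolated in a member of $\mathcal S$. The pairs in $\mathcal L_z$ therefore form an intersecting family of edges of $G-N[z]$. Let $\sigma\le r$ be their number. Then
$$\mathrm{cost}(\mathcal S)\ge(2r+1)\alpha+2m+2\tau-\sigma.$$
For $\mathcal S_s$, equality holds with $\tau=m(m-1)$ and $\sigma=m+1$. Thus
$$\mathrm{cost}(\mathcal S_s)=(2r+1)\alpha+2m^2-m-1=(2r+1)\phi-(r^3-r^2+r).\tag{7}$$
Our hypothesis gives
$$2\tau-\sigma\le2m(m-1)-(m+1),\qquad\text{and hence}\qquad2\tau\le2m^2-m.\tag{8}$$

Choose $v\ne z$ lying in the fewest triangles, say $a$ of them. If $m=1$, then $\tau=a=0$, and we choose $v$ non-adjacent to $z$. If $m\ge2$, then
$$a\le\frac{3\tau}{2r}\le\frac{3(2m^2-m)}{8m+4}<m-1.$$

Put $A=N(v)$ and $B=V\setminus A$. Then $|A|=r$, $|B|=r+1$ and $e(A)=a$. Comparing degree sums gives $e(B)=m+a$ if $z\in B$, and $e(B)=m+a+1$ if $z\in A$.

Let $h(u)$ be the number of neighbours of $u$ in its own part. A vertex $u\in B$ has $h(u)$ non-neighbours in $A$, and a vertex $u\in A$ has $h(u)+1$ non-neighbours in $B$. In either case there is one more if $u=z$. An edge $uu'$ inside a part with $e$ edges satisfies $h(u)+h(u')\le e+1$.

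For each such edge, count the common neighbours of its ends in the other part by subtracting both sets of non-neighbours. Summing gives
$$\tau\ge e(B)\big(2m-e(B)\big)+a(2m-1-a)-h(z).\tag{9}$$

*Suppose $z\in A$.* Then $m\ge2$ and $h(z)\le a$, so (9) gives
$$\tau\ge m^2-1+2a(m-2-a)\ge m^2-1.$$
By (8), this forces $m=2$, $a=0$, $\tau=3$ and $\sigma=5$, with equality in (9). So some $u\notin N[z]$ has all five neighbours outside $N[z]$.

Here $A$ is independent and $|B\setminus N(z)|=2$. Hence $u\in B\setminus N(z)$, and $u$ is adjacent to the other vertex $u'$ of this set. Both ends of $uu'$ miss $z$, so $z$ was subtracted twice in deriving (9). Then (9) is strict, a contradiction.

*Therefore $z\in B$.* Let $g=m+a-h(z)\ge0$ be the number of edges in $B-z$. Now (9) reads
$$\tau\ge m(m-1)+2a(m-1-a)+g.$$
A star in $G-N[z]$ centred in $A$ has at most $a+r-h(z)=m+1+g$ edges. One centred in $B$ has at most $g+h(z)+1=m+1+a$ edges. A triangle can occur only if $m\ge2$, and then $3\le m+1$. So $\sigma\le m+1+\max\{a,g\}$, and (8) gives
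$$4a(m-1-a)+2g\le\max\{a,g\}.$$
Since $a=0$ or $a\le m-2$, this forces $a=g=0$.

Thus $A$ is independent, and the edges in $B$ form a star with centre $z$ and $m$ leaves. Every vertex of $A$ misses exactly one vertex of $B$. The vertex $z$ misses $m+1$ vertices of $A$, and each leaf misses one. This describes $G_s$.

Now $\tau=m(m-1)$, so (8) gives $\sigma\ge m+1$. The pairs in $\mathcal L_z$ therefore form a full star in $G-N[z]=K_{m+1,m+1}$. By symmetry, we may call its centre $x^*$.

**Case (B).** Apply (5). At most $r(r+1)$ triples of $\mathcal S$ have exactly one vertex in $K_r$. At most $r$ have exactly one vertex in $H$, since that vertex must be $z$. As $r\ge3$, the number of triples in $\mathcal S$ is at most
$$\tbinom r3+\tbinom{r+2}3+r^2+2r\le r^3.$$
So $\mathrm{cost}(\mathcal S)\ge(2r+2)\phi-r^3$, which exceeds (7).

**Case (C).** Let $I$ be the set of vertices outside $H\cup Z$. They have degree at most $p$. All neighbours of $Z$, and all vertices of degree less than $r$, lie in $I+z$. Let $\delta\in\{0,1\}$ be the number of edges from $Z$ to $z$. Then $\sum_{v\in I}\deg v=pr-\delta$.

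First, $\mathcal S$ contains at most one independent triple $Q$. By (5), such a triple lies in $I+z$. If $m\ge2$, then $r-3\ge p$, so we can greedily match $Z$ into $(I+z)\setminus Q$. Adding a perfect matching of $H-z$ gives $r$ disjoint edges avoiding $Q$, contrary to admissibility. If $m=1$, the same argument works unless $Q$ is the neighbourhood of the single vertex of $Z$.

Next, let $\lambda_v$ be the number of edges of $G$ in $\mathcal L_v$. Then
$$\mathrm{cost}(\mathcal S)\ge\sum_{v\in V}\Big(\phi-\tbinom{\deg v}2-\lambda_v\Big)+2\tau-1.$$
Each of the $2r+1-p$ vertices of $H\cup Z$ contributes at least $\alpha$ to the sum, except that $z$ may contribute $\alpha-1$ when $\delta=0$.

For $v\in I$, take the edges counted by $\lambda_v$ and add $\deg v$ disjoint stars $K_{1,r}$ on new vertices. By (5), the resulting graph is admissible, so $\lambda_v\le\phi-r\deg v$. Since $\deg v\le m$, the vertex $v$ contributes at least
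$$\deg v\,\Big(r-\frac{\deg v-1}2\Big)\ge\tfrac32(m+1)\deg v.$$
For either value of $\delta$, the sum is therefore at least
$$(2r+1-p)\alpha+\tfrac32(m+1)(pr-1)\ge(2r+1-p)\alpha+3m(m+1)p.$$

Finally, each edge of $H$ lies in at least $2r-|H|=2p-1$ triangles, with the bound one smaller for the $2m$ edges at $z$. Since $e(H)=r(r-p)+m\ge2m^2+4m+1$,
$$3\tau\ge(2p-1)e(H)-2m\ge p(2m^2+2m+1).$$
Combining these estimates gives
$$\mathrm{cost}(\mathcal S)-(2r+1)\alpha\ge\frac{p(7m^2+m-1)}3-1>2m^2-m-1.$$
By (7), this case is impossible too. ∎

### 4.4 Completion of the proof

Let $s$ be even and $\mathcal F$ extremal, and take $\mathcal S$ from Theorem 3. Part (b) gives
$$|\langle\mathcal S\rangle|+O(1)=|\mathcal F|\ge|\langle\mathcal S_s\rangle|.$$
Since $k\ge4$, (6) implies $\mathrm{cost}(\mathcal S)\le\mathrm{cost}(\mathcal S_s)$. By Lemma 11, $G=G_s$. Hence $|V|=2s-1$, and part (c) gives $\mathcal F=\langle\mathcal S\rangle$.

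By (5), only $z$ can be isolated in a member of $\mathcal S$. So every $R\in\mathcal L_z$ lies in $X_0\cup Y_0$ and meets both parts. Also by (5), $R$ meets every pair $x^*y$ with $y\in Y_0$. Hence $x^*\in R$ or $Y_0\subseteq R$. Thus $\mathcal S\subseteq\mathcal S_s$, and extremality gives $\mathcal F=\langle\mathcal S_s\rangle$. ∎

## 5. Proof of Theorem 2

Let $s=t=3$. The value $\phi(3,3)=20$ is due to Abbott and Gardner [AG]. We need uniqueness as well, so we include a proof.

**Lemma 12.** *An admissible family $\mathcal T$ of at least 20 triples consists of two copies of $P$ on disjoint sets.*

*Proof.* In an admissible triple system, every pair lies in at most two triples. Every vertex link has maximum degree and matching number at most 2. Such a graph has at most six edges, and has six only if it is two disjoint triangles. If it is triangle-free with five edges, it is a 5-cycle.

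For a triple $E$ of the system and $v\in E$, let $c(v,E)$ be the number of edges in the link of $v$ disjoint from $E-v$, plus half the number meeting $E-v$ in one point. Exactly $1+\sum_{v\in E}c(v,E)$ triples meet $E$. The link edges disjoint from $E-v$ pairwise intersect. Consequently:

* $c(v,E)\le4$ always;
* $c(v,E)\le3$ unless the link contains a triangle disjoint from $E-v$;
* $c(v,E)\le5/2$ if the link is triangle-free and is not a 5-cycle.

*Step 1: an intersecting admissible family $\mathcal I$ of at least nine triples lies in a copy of $P$.*

Suppose the link of $v$ in $\mathcal I$ contains a triangle. Every member avoiding $v$ contains an edge of this triangle, so there are at most three such members. Hence $v$ has degree six and its link is two disjoint triangles. But then no member can avoid $v$, so $|\mathcal I|=6$, a contradiction.

So all links are triangle-free. Since $9>1+3\cdot\frac52$, the link of some $v$ is a 5-cycle, which we label by $\mathbb Z_5$. A member avoiding $v$ is a vertex cover of this cycle, so it has the form $\{i,i+1,i+3\}$. This proves Step 1.

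*Step 2: some $E\in\mathcal T$ is disjoint from at least nine members.*

For any $E\in\mathcal T$, the members disjoint from $E$ form an intersecting family of size at least $20-13=7$. If no link contains a triangle, this size is at least ten.

Otherwise, let $vab,vbc,vca\in\mathcal T$. Suppose the link of $a$ contains a triangle disjoint from $vb$. The triangle is a component of that link, so it avoids $c$ too. Among the members disjoint from $vbc$, exactly three contain $a$, since a fourth would create three disjoint edges in the link. At most three avoid $a$, as in Step 1. This contradicts the lower bound of seven.

Hence $c(a,vab)\le3$, and likewise $c(b,vab)\le3$. So at most eleven members meet $vab$, proving Step 2.

*Step 3.* By Steps 1 and 2, $\mathcal T$ contains at least nine triples of a copy of $P$ on a 6-set $W$. The link of each $x\in W$ then contains a path through all five points of $W-x$. A further link edge with an end outside $W$ would create a vertex of degree three or three disjoint edges. So every member of $\mathcal T$ lies inside $W$ or avoids $W$.

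At most $2\binom62/3=10$ members lie inside $W$, so both classes are nonempty. Each class is therefore intersecting. By Step 1, each has at most ten members, and so each is a copy of $P$. ∎

Let $\mathcal E$ be the family described in Theorem 2, and put $V=V_1\cup V_2$. It suffices to show that every extremal family lies in a copy of $\mathcal E$, and that $\mathcal E$ is free.

**Containment.** Let $\mathcal F$ be extremal. The family $P_1\cup P_2$ is admissible. By Lemma 12 and Theorem 3(a), we may assume that $\langle P_1\cup P_2\rangle\subseteq\mathcal F$ and that every member of $\mathcal F$ meets $V$. Thus $T$ and $T+y$ are heavy for all $T\in P_1\cup P_2$ and $y\notin V$.

Let $F\in\mathcal F$ and $A=F\cap V_i$. Every pair in $A$ lies in a triple of $P_i$ contained in $A$. Otherwise $F$ and the two triples through that pair contradict (H2). So $|A|\ne2$, and $|A|=3$ implies $A\in P_i$. Also $|A|\ne4$: covering the pairs of a 4-set requires three triples, and these would create a triangle in a link of $P_i$.

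Thus $A$ is good unless it is a singleton $\{a\}$. In that case, choose $T,T'\in P_i$ with $T\cap T'=\{a\}$. If $F$ had a point $y\notin V$, then $F,T+y,T'+y$ would contradict (H2). So $F$ is exceptional. Hence $\mathcal F\subseteq\mathcal E$.

**Freeness.** Suppose $F_1,F_2,F_3\in\mathcal E$ form a sunflower with kernel $K$ of size two.

First suppose that none is exceptional. Two of them meet the same $V_i$, and each of these contains a triple of $P_i$. Since $P_i$ is intersecting, $K$ meets $V_i$. So all three sets have nonempty good traces on $V_i$. If $|K\cap V_i|=1$, or if one trace has at least five points, then the traces occupy at least seven points. Otherwise they are three triples of $P_i$ through one pair. Both alternatives are impossible.

Now suppose that $F_1$ is exceptional, say $|F_1\cap V_1|=1$ and $|F_1\cap V_2|\ge5$. Then $K$ meets $V_2$. At most one point of $V_2$ lies outside $F_1$, so we may assume that $F_2\cap V_2=K\cap V_2$. No member of $\mathcal E$ meets $V_1$ or $V_2$ in exactly two points. Hence $K$ has one point in each $V_i$, and $F_2$ is exceptional with $|F_2\cap V_1|\ge5$.

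It follows that $F_3$ meets each $V_i$ in one or two points, and hence in exactly one. No member of $\mathcal E$ does this. So $\mathcal E$ is free, and $\mathcal F=\mathcal E$. ∎
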